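\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\mbox{\bfseries\upshape #1}}
\newcommand{\demph}[1]{{\bfseries #1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}

\begin{document}

\title{From iterated enrichment to globular operads,\\ without distributive laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng proved that the weak $n$-categories defined by iterated enrichment using a series of contractible operads, Trimble's among them, are the algebras for a contractible globular operad. We give a short direct proof. Earlier proofs assemble the monad for these $n$-categories by means of a distributive law. We instead write down free $(n+1)$-categories, forming their homs inside the category of $n$-categories. The monad and its map to the monad for strict $n$-categories then come from a universal property. This map is a sum of products of simpler maps, which shows both that it defines a globular operad and that this operad is contractible if and only if the given operads are.
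\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Operads have been used in two ways to define weak $n$-categories. Trimble (see \cite{survey}) enriches repeatedly, and at each stage lets a classical operad parametrise composition. Batanin \cite{bat} uses one globular operad, whose arities are pasting diagrams. Leinster conjectured that the first approach is an instance of the second \cite[Claim~10.1.9]{hohc}, and Cheng proved this in a general form. She considers categories
\[\V_0=\cat{Set},\qquad \V_{n+1}=\cat{$(\V_n,P_n)$-Cat},\]
where $P_n$ is an operad in $\V_n$, and an object of $\V_{n+1}$ has homs in $\V_n$ and composition parametrised by $P_n$. Her theorem says that $\V_n$ is the category of algebras for an $n$-dimensional globular operad $Q^{(n)}$, which is contractible exactly when $P_0,\ldots,P_{n-1}$ are \cite[Proposition~4.7 and Theorem~4.8]{cheng}.

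Our purpose is to give a simpler proof of this whole statement. The starting point is that coproducts in $\V_n$ are disjoint unions. We may therefore imitate the free category on a graph \emph{inside} $\V_n$: if $F$ gives free $n$-categories, then the free $(n+1)$-category on $X$ has homs
\[\coprod_{a=a_0,\ldots,a_k=b} P_n(k)\times F\big(X(a_0,a_1)\big)\times\cdots\times F\big(X(a_{k-1},a_k)\big).\]
A cell here is a list $[p;u_1,\ldots,u_k]$ headed by a label $p$. To compose lists we concatenate them and compose their labels in $P_n$. There is no interchange law to check, since interchange says that composition is a morphism of $\V_n$, and we have built it out of such morphisms.

Next, every strict $n$-category is a weak one in which the labels are ignored. So there is a canonical map from the free weak $n$-category on $X$ to the free strict one, and it respects the monad structures for formal reasons. All it does is erase labels:
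\[\theta[p;u_1,\ldots,u_k]=[\theta u_1,\ldots,\theta u_k].\]
The ways of putting the labels back do not depend on $X$, which says that we have a globular operad. The labels can be chosen independently of one another, which gives the statement about contractibility.

In Section~\ref{sec:theories} we recall the categories $\V_n$. In Section~\ref{sec:free} we construct their free objects and show that they are monadic over globular sets. Section~\ref{sec:globular} recalls globular operads and contractibility, and in Section~\ref{sec:comparison} we compute $\theta$ and deduce the theorem. Apart from the facts needed to define globular operads, we quote two textbook results, Theorems~\ref{thm:split} and~\ref{thm:dictionary}. Both are general facts about monads.

\subsection*{Remarks on earlier proofs}

Cheng's proof is modelled on Leinster's construction of the monad for strict $n$-categories \cite[Appendix~F]{hohc}. She suspends the underlying operad of $P_n$ to a generalised operad, combines its monad with $Q^{(n)}$ by a distributive law, checks that the composite is cartesian, and proves contractibility using labelled trees. Batanin, Cisinski and Weber \cite{bcw}, and Weber \cite{weber}, recover the theorem for Trimble's $n$-categories from a general theory of lax monoidal structures (``multitensors''), which supplies the distributive law through the formal theory of monads. Their deduction is quick once that theory has been developed.

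The present proof has no auxiliary monads or multitensors, no distributive law and no trees. No monad axiom has to be verified, and we calculate with only one family of pullback squares. Several of the ingredients are not new. The operad and the formula for its underlying functor are Cheng's. The sum over strings is the usual free enriched category \cite{wolff} with labels added. For strict $n$-categories, Cottrell, Fujii and Power form this sum in the category of $(n-1)$-categories, as we do (\cite{cfp}, \cite[Section~7.2]{fujii}). The use of split coequalisers is Beck's method. Finally, deducing contractibility from closure properties of trivial fibrations is the method of \cite{bcw,weber}; we use it for the converse as well.

\section{Iterative operadic theories}\label{sec:theories}

In this section we recall the framework of \cite{cheng}, and record the two features of it on which the proof rests.

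\subsection{Definitions}

For a category $\V$, a \demph{$\V$-graph} $X$ consists of a set of objects and a hom $X(a,b)\in\V$ for each pair of objects. A map $f\colon X\to Y$ consists of a function on objects and morphisms $f_{ab}\colon X(a,b)\to Y(fa,fb)$. Starting from $\cat{$0$-Gph}=\cat{Set}$ and iterating, we obtain the categories \cat{$n$-Gph} of \demph{$n$-graphs}.

The $0$-cells of an $n$-graph are its objects (its elements if $n=0$), and its $(m+1)$-cells are the $m$-cells of its homs. We write $X_m$ for the set of $m$-cells. In this way \cat{$n$-Gph} is equivalent to the presheaf category of $n$-globular sets \cite[Proposition~1.4.9]{hohc}, so its limits and coproducts are computed on cells, one dimension at a time.

Let $\V$ have finite products, and let $P=(P(k))_{k\geq0}$ be a non-symmetric operad in $\V$. We describe morphisms between products using variables, writing $\iota$ for the unit of $P$ and $p\circ(q_1,\ldots,q_k)$ for its composition.

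\begin{definition}
A \demph{$(\V,P)$-category} is a $\V$-graph $A$ together with, for each string of objects $a_0,\ldots,a_k$ with $k\geq0$, a composition morphism
\[\gamma\colon P(k)\times A(a_0,a_1)\times\cdots\times A(a_{k-1},a_k)\lra A(a_0,a_k)\]
in $\V$. Writing $p(x_1,\ldots,x_k)$ for $\gamma(p,x_1,\ldots,x_k)$, we require
\begin{align}
\iota(x)&=x,\label{eq:unit}\\
p\big(q_1(\mathbf{x}_1),\ldots,q_k(\mathbf{x}_k)\big)&=\big(p\circ(q_1,\ldots,q_k)\big)(\mathbf{x}_1,\ldots,\mathbf{x}_k),\label{eq:assoc}
\end{align}
where each $\mathbf{x}_i$ is a list of variables. A \demph{morphism} is a map $f$ of $\V$-graphs with $f(p(x_1,\ldots,x_k))=p(fx_1,\ldots,fx_k)$. The resulting category is \cat{$(\V,P)$-Cat}.
\end{definition}

(The homs are listed in the opposite order in \cite{cheng}; this only replaces $P$ by its mirror image.) The category \cat{$(\V,P)$-Cat} has finite products, formed on objects and on homs, with $p$ acting in each coordinate. So the construction can be repeated.

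\begin{definition}\label{def:series}
A \demph{series of operads} consists of categories $\V_n$ and operads $P_n$ in $\V_n$, for $n\geq0$, with $\V_0=\cat{Set}$ and $\V_{n+1}=\cat{$(\V_n,P_n)$-Cat}$.
\end{definition}

Forgetting all the compositions gives a functor $U\colon\V_n\to\cat{$n$-Gph}$. By induction it is faithful and preserves finite products. It also reflects isomorphisms, because a morphism which is bijective on objects and invertible on homs is invertible. We often omit $U$, and say that a map between underlying $n$-graphs \emph{is a morphism} if it comes from $\V_n$. Equations between morphisms may be checked on cells.

\begin{definition}\label{def:contr}
A $0$-graph is \demph{contractible} if it has exactly one element. An $(n+1)$-graph is contractible if it has an object and all its homs are contractible. The operad $P_n$ is contractible if every $UP_n(k)$ is. An \demph{iterative operadic theory of $n$-categories} is a series of contractible operads.
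\end{definition}

From now on we fix a series of operads, which we do not assume to be contractible.

\subsection{Disjoint unions and strict $n$-categories}

\begin{lemma}\label{lem:sums}
The category $\V_n$ has small coproducts, $U$ preserves them, and finite products distribute over them.
\end{lemma}

\begin{proof}
This is clear for sets. Each $\V_n$ has an object with no cells, and any such object is initial. Given a family $(A_i)$ in $\V_{n+1}$, take the disjoint union of the sets of objects, keep the homs within each $A_i$, and let all other homs be empty. If a string of objects lies in one $A_i$, its composition is given. Otherwise the product of its homs is empty, so there is nothing to define and no axiom to check. For the same reason, a morphism out of the resulting object is just a family of morphisms out of the $A_i$. So this is a coproduct, and $U$ preserves it. The canonical morphism $\coprod_i(B\times A_i)\to B\times\coprod_iA_i$ is bijective on cells, hence invertible.
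\end{proof}

If every $P_n(k)$ is terminal, Definition~\ref{def:series} gives the categories $\St_n$ of strict $n$-categories. Thus everything we prove about $\V_n$ applies also to $\St_n$.

\begin{lemma}\label{lem:strict}
There are functors $J\colon\St_n\to\V_n$ with $UJ=U$, such that for $n>0$ we have $(JA)(a,b)=J(A(a,b))$, and $p(x_1,\ldots,x_k)$ in $JA$ is the strict composite of $x_1,\ldots,x_k$.
\end{lemma}

\begin{proof}
For $n=0$ take the identity. Suppose $J$ is defined on $\St_n$. It preserves finite products, since $UJ$ and $U$ do and $U$ reflects isomorphisms. For $A\in\St_{n+1}$ we may therefore apply $J$ to the homs and compositions of $A$, and precede each composition by the projection which discards $P_n(k)$. Equations \eqref{eq:unit} and \eqref{eq:assoc} become the axioms for $A$, and strict functors become morphisms.
\end{proof}

We use $J$ silently to regard strict $n$-categories as objects of $\V_n$.

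\section{Free $n$-categories}\label{sec:free}

In this section we construct a left adjoint $F$ to $U$, and show that $\V_n$ is the category of algebras for the monad $Q=UF$. We write $\eta$ and $\mu$ for the unit and multiplication, and $\ol f\colon FX\to A$ for the morphism extending a map $f\colon X\to UA$. In every induction step, plain symbols $F,Q,\eta,\ldots$ refer to dimension $n$, the symbols $F^+,Q^+,\eta^+,\ldots$ refer to dimension $n+1$, and $P=P_n$.

\subsection{The construction}

\begin{proposition}\label{prop:free}
For each $n$, the functor $U\colon\V_n\to\cat{$n$-Gph}$ has a left adjoint. For $n=0$ it is the identity. For an $(n+1)$-graph $X$, the free object $F^+X$ has the same objects as $X$, and its homs are the following coproducts in $\V_n$:
\begin{equation}\label{eq:free}
(F^+X)(a,b)=\coprod_{\substack{k\geq0\\ a=a_0,\ldots,a_k=b}}P(k)\times\prod_{i=1}^kF\big(X(a_{i-1},a_i)\big).
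\end{equation}
\end{proposition}

\begin{proof}
Assume that $F$ exists. Write cells of \eqref{eq:free} as $[p;u_1,\ldots,u_k]$, the string $a_0,\ldots,a_k$ being understood, and define composition by
\[p\big([q_1;\mathbf{u}_1],\ldots,[q_k;\mathbf{u}_k]\big)=[p\circ(q_1,\ldots,q_k);\mathbf{u}_1,\ldots,\mathbf{u}_k].\]
This is a morphism of $\V_n$: by Lemma~\ref{lem:sums} its domain is a coproduct of products, and on each summand it permutes factors, composes in $P$ and applies a coproduct inclusion. Equations \eqref{eq:unit} and \eqref{eq:assoc} are the left unit and associativity laws of $P$, so $F^+X\in\V_{n+1}$.

Let $j\colon F(X(a,b))\to(F^+X)(a,b)$ be the morphism $u\mapsto[\iota;u]$. The right unit law of $P$ gives
\begin{equation}\label{eq:generate}
[p;u_1,\ldots,u_k]=p(ju_1,\ldots,ju_k).
\end{equation}
Define $\eta^+_X$ to be the identity on objects and $j\circ\eta$ on homs.

Now let $A\in\V_{n+1}$ and $f\colon X\to UA$. A morphism $\ol f\colon F^+X\to A$ with $\ol f\circ\eta^+_X=f$ must agree with $f$ on objects. By the universal property of $F$, its restriction along each $j$ must be $\ol{f_{ab}}$. So by \eqref{eq:generate} it must be given by
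\begin{equation}\label{eq:extend}
\ol f\,[p;u_1,\ldots,u_k]=p\big(\,\ol{f_{a_0a_1}}\,u_1,\ \ldots,\ \ol{f_{a_{k-1}a_k}}\,u_k\big).
\end{equation}
Conversely, this formula defines a morphism of $\V_n$ on each summand of \eqref{eq:free}. The resulting map preserves composition by \eqref{eq:assoc} for $A$, and extends $f$ by \eqref{eq:unit}.
\end{proof}

For a map $g\colon X\to Y$ of $(n+1)$-graphs, taking $f=\eta^+_Y\circ g$ in \eqref{eq:extend} gives
\begin{equation}\label{eq:functor}
(Q^+g)[p;u_1,\ldots,u_k]=\big[p;\,(Qg_{a_0a_1})u_1,\ldots,(Qg_{a_{k-1}a_k})u_k\big].
\end{equation}

\begin{example}
Let $X$ be an $n$-graph with $n\geq2$. Take a column of three $2$-cells $x_1,x_2,x_3$, with a single $2$-cell $y$ to its right. The formal composites of this configuration in $FX$ are the expressions
\[\big[p;\,[q;x_1,x_2,x_3],\,[r;y]\big]\]
with $p\in P_{n-1}(2)_1$, $q\in P_{n-2}(3)_0$ and $r\in P_{n-2}(1)_0$.
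\end{example}

\subsection{Algebras}

Every algebra for a monad is a quotient of a free one, so to identify the $Q$-algebras we only need to see that composition passes to such quotients.

Recall that $h$ is a \demph{split coequaliser} of a parallel pair $d,e$ if $hd=he$ and there are maps $s,t$ with $hs=1$, $dt=1$ and $et=sh$. As these are equations, a product of split coequalisers is a split coequaliser. The action $h$ of any algebra $(X,h)$ for a monad $Q$ is a split coequaliser of $\mu_X$ and $Qh$, with $s=\eta_X$ and $t=\eta_{QX}$. We use the easy half of Beck's theorem.

\begin{theorem}[{\cite[Section~VI.7]{maclane}}]\label{thm:split}
Let $d,e\colon C\rightrightarrows D$ be maps of algebras for a monad, and let $h\colon D\to X$ be a split coequaliser of $d,e$ in the underlying category. Then $X$ has a unique algebra structure making $h$ an algebra map, and $h$ is then a coequaliser of $d,e$ in the category of algebras.
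\end{theorem}

\begin{proposition}\label{prop:monadic}
For each $n$, the comparison functor $K\colon\V_n\to\cat{Alg}\,Q$, which sends $A$ to $(UA,\ol{1_{UA}})$, is an isomorphism.
\end{proposition}

\begin{proof}
This is trivial for $n=0$. Assume it for $n$, so that Theorem~\ref{thm:split} applies to $\V_n$.

Let $(X,h)$ be a $Q^+$-algebra. Since $h\circ\eta^+_X=1$, an object $A$ with $UA=X$ satisfies $K^+A=(X,h)$ exactly when $h$ is a morphism $F^+X\to A$. We show that there is just one such $A$.

The map $h$ is a split coequaliser of the morphisms $d=\mu^+_X$ and $e=Q^+h$. The maps $h,d,e$ and both splittings are identities on objects, so each $h_{ab}$ is a split coequaliser of $d_{ab}$ and $e_{ab}$. In particular it is surjective on cells. By Theorem~\ref{thm:split}, $X(a,b)$ underlies a unique $A(a,b)\in\V_n$ making $h_{ab}$ a morphism. By the same theorem, for each string $a_0,\ldots,a_k$ the morphism
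\[1\times h^k\colon\ P(k)\times\prod_i(F^+X)(a_{i-1},a_i)\lra P(k)\times\prod_iA(a_{i-1},a_i)\]
is a coequaliser in $\V_n$ of $1\times d^k$ and $1\times e^k$. The morphism $h\circ\gamma$ coequalises this pair, because $d$ and $e$ preserve composition and $hd=he$. So there are unique composition morphisms for $A$ satisfying
\[p(hu_1,\ldots,hu_k)=h\big(p(u_1,\ldots,u_k)\big).\]
They inherit \eqref{eq:unit} and \eqref{eq:assoc} from $F^+X$, since each $h_{ab}$ is surjective. Thus $K^+$ is bijective on objects.

It is faithful because $U$ is. To see that it is full, let $g$ be an algebra map from $K^+A=(X,h)$ to $K^+B=(Y,h')$. Then $gh=h'\circ Q^+g$ is a morphism $F^+X\to B$ which coequalises $d$ and $e$. So $(gh)_{ab}$ factors through $h_{ab}$ by a morphism of $\V_n$, which by surjectivity is $g_{ab}$. Finally $g$ preserves composition, because $h$ and $gh$ do and each $h_{ab}$ is surjective.
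\end{proof}

\section{Globular operads}\label{sec:globular}

We now recall the other side of the comparison. As in \cite{cheng}, we use Leinster's notion of contractibility, and ask only that lifts exist.

\subsection{Operads as monads}

Let $(T,\eta^T,\mu^T)$ be the free strict $n$-category monad on \cat{$n$-Gph}. It is the monad of Section~\ref{sec:free} for the series of terminal operads. In that case the labels carry no information, so we write the cells of a hom of $T^+X$ as $[v_1,\ldots,v_k]$. They compose by concatenation.

A natural transformation is \demph{cartesian} if its naturality squares are pullbacks. A monad is cartesian if it preserves pullbacks and its unit and multiplication are cartesian. The following definition presupposes that $T$ is cartesian \cite[Appendix~F]{hohc}.

\begin{definition}
A \demph{collection} is a map of $n$-graphs $C\to T1$. Collections form a monoidal category, in which $C\otimes D$ is the pullback $C\times_{T1}TD$, mapped to $T1$ through $TD\to TT1\to T1$. An \demph{$n$-dimensional globular operad} is a monoid $C$ in this category. Its \demph{algebras} are those of the induced monad $X\mapsto C\times_{T1}TX$.
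\end{definition}

A \demph{monad map} $\theta\colon Q\Rightarrow T$ is a natural transformation such that
\begin{equation}\label{eq:monadmap}
\theta\circ\eta=\eta^T,\qquad \theta\circ\mu=\mu^T\circ T\theta\circ\theta Q.
\end{equation}

\begin{theorem}[{\cite[Corollary~6.2.4]{hohc}}]\label{thm:dictionary}
Let $Q$ be a monad on \cat{$n$-Gph} and $\theta\colon Q\Rightarrow T$ a cartesian monad map. Then the collection $\theta_1\colon Q1\to T1$ underlies a globular operad whose induced monad is isomorphic to $Q$.
\end{theorem}

Indeed $QX\cong Q1\times_{T1}TX$, so $Q1\otimes Q1\cong QQ1$, and the monoid structure is given by $\eta_1$ and $\mu_1$.

\begin{remark}
The cited statement also asks that $Q$ be a cartesian monad. This is well known to be automatic, by cancellation of pullbacks. If $D$ is a pullback square, then the cube $\theta_D\colon QD\to TD$ has pullbacks as its four sides and as its face $TD$, so $QD$ is a pullback. The right-hand sides of \eqref{eq:monadmap} are cartesian, as is $\theta$, so $\eta$ and $\mu$ are cartesian.
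\end{remark}

\subsection{Contractibility}

Two $m$-cells are \demph{parallel} if $m=0$ or if they have the same source and the same target.

\begin{definition}
A map $f\colon X\to Y$ of $n$-graphs is \demph{contractible} if
\begin{enumerate}
\item for all parallel $m$-cells $x,x'$ of $X$ with $m<n$, every $(m+1)$-cell $fx\to fx'$ is the image of an $(m+1)$-cell $x\to x'$, and
\item parallel $n$-cells of $X$ with the same image are equal.
\end{enumerate}
A globular operad is contractible if its collection is. A \demph{trivial fibration} is a contractible map which is surjective on $0$-cells.
\end{definition}

Parallel $(m+1)$-cells are the same as parallel $m$-cells of a single hom, and the case $m=0$ of the first condition says that each $f_{ab}$ is surjective on $0$-cells. So trivial fibrations have a recursive description:
\begin{itemize}
\item a map of $0$-graphs is a trivial fibration if and only if it is a bijection;
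\item a map $f$ of $(n+1)$-graphs is a trivial fibration if and only if it is surjective on objects and every $f_{ab}$ is a trivial fibration.
\end{itemize}
In particular, $X$ is contractible in the sense of Definition~\ref{def:contr} exactly when $!_X\colon X\to1$ is a trivial fibration. A \demph{point} of an $n$-graph $Z$ is a map $1\to Z$.

\begin{lemma}\label{lem:closure}
The following hold for maps of $n$-graphs.
\begin{enumerate}
\item A coproduct $\coprod_if_i\colon\coprod_iX_i\to\coprod_iY_i$ is a trivial fibration if and only if every $f_i$ is.
\item If $f$ and $g$ are trivial fibrations, so is $f\times g$.
\item If $f\times g$ is a trivial fibration and the domain of $g$ has a point, then $f$ is a trivial fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
All three statements hold for bijections of sets, which is the case $n=0$. They also hold for surjections of sets, which deals with objects in the induction step. It remains to apply the inductive hypothesis on homs. For (1), the hom maps of $\coprod_if_i$ are those of the $f_i$ together with copies of the trivial fibration $\emptyset\to\emptyset$. For (2), the hom maps of $f\times g$ are the maps $f_{ab}\times g_{cd}$. For (3), a point of the domain of $g$ gives an object $c$ and a point of the domain of $g_{cc}$, and we use the hom maps $f_{ab}\times g_{cc}$.
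\end{proof}

\section{Comparison}\label{sec:comparison}

We return to the monad $Q=UF$ of Section~\ref{sec:free}. In this section we construct a monad map $Q\Rightarrow T$ and find a formula for it. Both halves of the theorem are read off from this formula.

\subsection{The globular operad}

By Lemma~\ref{lem:strict}, the free strict $n$-category $TX$ is an object of $\V_n$. So we may define
\[\theta_X=\ol{\eta^T_X}\colon\ FX\lra TX.\]

\begin{proposition}\label{prop:theta}
For each $n$, the maps $\theta_X$ form a monad map $Q\Rightarrow T$. They are identities on $0$-cells, and
\begin{equation}\label{eq:theta}
\theta^+[p;u_1,\ldots,u_k]=[\theta u_1,\ldots,\theta u_k].
\end{equation}
\end{proposition}

\begin{proof}
We have $\theta\circ\eta=\eta^T$ by definition. For $g\colon X\to Y$, the maps $Tg$ and $\mu^T_X$ are strict functors, hence morphisms. So $\theta_Y\circ Qg$ and $Tg\circ\theta_X$ are morphisms out of $FX$, and they are equal because both extend $\eta^T_Y\circ g$. Likewise $\theta_X\circ\mu_X$ and $\mu^T_X\circ T\theta_X\circ\theta_{QX}$ are morphisms out of $FQX$, and both extend $\theta_X$. Thus $\theta$ is a monad map. It is the identity on $0$-cells because the units are.

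Now let $X$ be an $(n+1)$-graph and $f\colon X\to T^+X$ the unit, so that $f_{ab}(x)=[\eta^Tx]$. The map $v\mapsto[v]$ is a strict functor, so $u\mapsto[\theta u]$ is a morphism extending $f_{ab}$, and is therefore $\ol{f_{ab}}$. By \eqref{eq:extend}, $\theta^+[p;u_1,\ldots,u_k]$ is the strict composite of $[\theta u_1],\ldots,[\theta u_k]$, which is their concatenation.
\end{proof}

\begin{proposition}\label{prop:cartesian}
For each $n$, the transformation $\theta$ is cartesian.
\end{proposition}

\begin{proof}
Pullbacks are computed on cells. So we must show that for each $g\colon X\to Y$ and each cell $v$ of $TX$, the map $Qg$ restricts to a bijection from the fibre of $\theta_X$ over $v$ to the fibre of $\theta_Y$ over $(Tg)v$. If $v$ is a $0$-cell then both fibres have one element; in particular this settles $n=0$. For the induction step, let $[v_1,\ldots,v_k]$ be an $m$-cell of a hom of $T^+X$. By \eqref{eq:theta}, the fibre over it is
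\begin{equation}\label{eq:fibre}
P(k)_m\times\theta^{-1}(v_1)\times\cdots\times\theta^{-1}(v_k),
\end{equation}
and similarly for its image in $T^+Y$. By \eqref{eq:functor}, $Q^+g$ acts as the identity on the first factor and as $Qg_{a_{i-1}a_i}$ on $\theta^{-1}(v_i)$. These maps of fibres are bijections by the inductive hypothesis.
\end{proof}

By Theorem~\ref{thm:dictionary}, the collection $\theta_1\colon Q1\to T1$ in dimension $n$ is therefore a globular operad with monad $Q$. We call it $Q^{(n)}$.

\begin{remark}
For $X=1$, formula \eqref{eq:fibre} gives the operations of $Q^{(n+1)}$ of each arity. Unwinding the recursion yields the labelled trees of \cite[Proposition~4.6]{cheng}, but we shall not need to do so.
\end{remark}

\subsection{Contractibility and the main theorem}

\begin{proposition}\label{prop:contractible}
The operad $Q^{(n+1)}$ is contractible if and only if both $Q^{(n)}$ and $P_n$ are.
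\end{proposition}

\begin{proof}
The maps $\theta_1$ and $\theta^+_1$ are bijective on $0$-cells, so each is contractible exactly when it is a trivial fibration. The terminal $(n+1)$-graph has one object, and its hom is terminal. So $\theta^+_1$ has a single hom map, which by \eqref{eq:theta} is the coproduct over $k\geq0$ of the maps
\[!_{P(k)}\times(\theta_1)^k\colon\ P(k)\times(Q1)^k\lra(T1)^k.\]
By Lemma~\ref{lem:closure}(1), $Q^{(n+1)}$ is contractible if and only if all of these are trivial fibrations.

If $Q^{(n)}$ and $P$ are contractible, they are trivial fibrations by Lemma~\ref{lem:closure}(2). Conversely, suppose that they are, and apply Lemma~\ref{lem:closure}(3) twice. Since $(Q1)^k$ has the point $(\eta_1,\ldots,\eta_1)$, each $P(k)$ is contractible. Since $P(1)$ has the point $\iota$, the case $k=1$ shows that $\theta_1$ is a trivial fibration.
\end{proof}

Putting these results together gives Cheng's theorem and its converse.

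\begin{theorem}
Let $(\V_n,P_n)_{n\geq0}$ be a series of operads. For each $n\geq0$ there is an $n$-dimensional globular operad $Q^{(n)}$ and an equivalence
\[\V_n\simeq\cat{Alg}\,Q^{(n)}\]
commuting with the forgetful functors to $n$-globular sets. The operad $Q^{(n)}$ is contractible if and only if $P_0,\ldots,P_{n-1}$ are contractible. In particular, the $n$-categories of any iterative operadic theory are the algebras for a contractible globular operad.
\end{theorem}

\begin{proof}
The operad is given by Propositions~\ref{prop:theta} and~\ref{prop:cartesian} with Theorem~\ref{thm:dictionary}, and its algebras are identified in Proposition~\ref{prop:monadic}. The collection of $Q^{(0)}$ is an identity map, hence contractible, so the criterion for contractibility follows from Proposition~\ref{prop:contractible} by induction.
\end{proof}

\end{document}
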